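\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\title{A short proof of the dimension formula for ranking laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sorting $n$ independent real random variables, no two of which tie, produces a
random permutation. Turvey recently proved that the laws obtainable in this way
form a set of semialgebraic dimension
\[
\sum_{k=2}^n \binom{n}{k}(k-1)!,
\]
as conjectured by Babson, Duchin, Iseli, Poggi-Corradini, Thurston and
Tucker-Foltz.

We give a short elementary proof. For the lower bound we use random variables
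whose sets of atoms are dense and pairwise disjoint. The argument then comes
down to comparing jumps, and to the fact that a convex set lying in no
hyperplane has an interior point. The upper bound is a single induction.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu_1,\ldots,\mu_n$ be probability measures on $\R$, no two of which share
an atom, and let $X_i\sim\mu_i$ be independent. Ties have probability zero, so
the numbers
\[
p_\sigma:=\PP(X_{\sigma(1)}<\cdots<X_{\sigma(n)}),\qquad \sigma\in S_n,
\]
form a probability distribution on the symmetric group, the \textbf{ranking law}
of $\mu_1,\ldots,\mu_n$. A distribution that arises in this way is
\textbf{achievable}, and $\cA_n\subset\R^{S_n}$ denotes the set of all of them.
This set is semialgebraic by a result of Babson, Duchin, Iseli, Poggi-Corradini,
Thurston and Tucker-Foltz \cite{babson} (see also Remark \ref{rem:support}), so
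it has a well-defined dimension. Our purpose is to give a simpler proof of the
following theorem.

\begin{theorem}[Turvey \cite{turvey}]\label{thm:dimension}
For every $n\geq 2$,
\[
\dim\cA_n=d(n):=\sum_{k=2}^n\binom{n}{k}(k-1)!.
\]
\end{theorem}

Ranking laws appear in random utility theory \cite{joe} and in the construction
of permutation-fair dice \cite{dice}. The authors of \cite{babson} came to them
through minimum spanning trees with independent edge weights. They proved that
$\dim\cA_n\leq d(n)$, checked equality by computer for $n\leq7$, and conjectured
it in general.

Turvey \cite{turvey} settled the conjecture by adding the random variables one
at a time. He observed that $X_n$ contributes the required number of new
dimensions provided that the functions
\[
t\mapsto\PP(X_{u_1}<\cdots<X_{u_k}<t)
\]
formed from the earlier variables are linearly independent. Most of his proof is
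spent in securing this condition. At each stage he appends a block of small
atoms for every sequence $u$, isolates a monomial in the expansion of a
determinant, and checks that the perturbation does not lower the rank of the
Jacobian built so far. The inverse function theorem then gives the lower bound.
He also rederives the upper bound from Lyndon factorisation and a theorem of
Radford \cite{radford}.

We keep Turvey's induction on $n$ and his functions. The new point is that, if
the measures have dense and disjoint sets of atoms, then these functions are
\emph{always} linearly independent, as one sees by looking at their jumps.
Nothing has to be perturbed, so nothing has to be shown to survive a
perturbation. Moreover, the new coordinates depend linearly on $\mu_n$, so they
fill a convex set, and this takes the place of the Jacobian. The lower bound is
proved in this way in Section \ref{sec:lower}. For the upper bound, in Section
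\ref{sec:upper}, we use the shuffle identities as in \cite{babson,turvey}, but
only to move the largest letter of a word to its end. Apart from basic
properties of semialgebraic sets, both proofs are self-contained.

Each half has a classical relative. Lemma \ref{lem:generate} is a special case
of Radford's theorem that Lyndon words generate the shuffle algebra. Lemma
\ref{lem:jumps} adapts the usual proof that iterated integrals are linearly
independent, in which one differentiates a relation in order to shorten it (see
\cite{ddms} and the references there); here jumps play the part of derivatives.
For the analogous dimension count for signatures of paths, see \cite{afs}. We do
not rely on any of these results.

\section{Preliminaries}

In this paper a \textbf{word} on $[n]=\{1,\ldots,n\}$ is a finite sequence of
\emph{distinct} elements of $[n]$. The empty word is $\emptyset$, the set of
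non-empty words is $W(n)$, and a permutation $\sigma$ is regarded as the word
$\sigma(1)\cdots\sigma(n)$.

For $w=w_1\cdots w_k\in W(n)$ and $p\in\R^{S_n}$, let $q_w=q_w(p)$ be the sum of
$p_\sigma$ over all $\sigma$ that contain $w$ as a subsequence. This is a linear
function of $p$, and for a ranking law
\[
q_w=\PP(X_{w_1}<\cdots<X_{w_k}).
\]
Suppose that $u,v\in W(n)$ have no letter in common, and let $u\circ v$ be the
set of their \textbf{shuffles}, that is, the words obtained by interleaving
them. The events defining $q_u$ and $q_v$ are independent. Splitting their
intersection according to the order of all the variables involved gives
\begin{equation}\label{eq:shuffle}
q_uq_v=\sum_{z\in u\circ v}q_z\qquad\text{on }\cA_n.
\end{equation}

Let $L(n)$ be the set of words on $[n]$ that have length at least $2$ and end in
their largest letter. Each $k$-element subset of $[n]$ with $k\geq 2$ yields
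$(k-1)!$ such words, so $|L(n)|=d(n)$. Our coordinates on $\cA_n$ are given by
the linear map
\[
\pi:\R^{S_n}\to\R^{L(n)},\qquad \pi(p)=(q_\ell(p))_{\ell\in L(n)}.
\]
We shall verify the two hypotheses of the following standard criterion, which is
explained in Appendix \ref{app:dimension}.

\begin{proposition}\label{prop:criterion}
Let $S\subset\R^N$ be semialgebraic and let $\pi:\R^N\to\R^d$ be linear.
\begin{enumerate}
\item[(i)] If $\pi$ is injective on $S$, then $\dim S\leq d$.
\item[(ii)] If no non-zero polynomial vanishes on all of $\pi(S)$, then
$\dim S\geq d$.
\end{enumerate}
\end{proposition}

\section{Upper bound}\label{sec:upper}

\begin{lemma}\label{lem:generate}
For every $w\in W(n)$, the function $q_w$ agrees on $\cA_n$ with a polynomial in
$(q_\ell)_{\ell\in L(n)}$.
\end{lemma}

\begin{proof}
We use induction on the number $h(w)$ of letters that follow the largest letter
of $w$. If $h(w)=0$, then either $w\in L(n)$, or $w$ is a single letter and
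$q_w=1$.

Otherwise write $w=uv$, where $u$ ends in the largest letter of $w$ and $v$ has
length $h(w)$. By \eqref{eq:shuffle},
\[
q_w=q_uq_v-\sum_{z\in u\circ v,\ z\neq w}q_z .
\]
Here $h(u)=0$ and $h(v)<h(w)$. In a shuffle $z$, only letters of $v$ can follow
the largest letter, and all of them do so only when $z=w$. Hence $h(z)<h(w)$ for
each term of the sum, and the induction hypothesis applies to every word on the
right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimension}, upper bound]
Since $p_\sigma=q_\sigma(p)$, Lemma \ref{lem:generate} shows that $p\in\cA_n$ is
determined by $\pi(p)$. Apply Proposition \ref{prop:criterion}(i).
\end{proof}

\section{Lower bound}\label{sec:lower}

Fix pairwise disjoint countable dense sets $T_1,T_2,\ldots\subset\R$, for
instance $T_i=\Q+i\sqrt2$. Let $\cM_i$ be the set of probability measures on
$\R$ whose set of atoms is exactly $T_i$. This set is convex, and it is
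non-empty because we may give the $k$th point of $T_i$ mass $2^{-k}$. Any choice
of $\mu_i\in\cM_i$, $1\leq i\leq n$, has a ranking law.

Following \cite{turvey}, for independent $X_i\sim\mu_i$ and a word
$u=u_1\cdots u_k$ we put
\[
Q_u(t):=\PP(X_{u_1}<\cdots<X_{u_k}<t),\qquad Q_\emptyset(t):=1.
\]
These functions are non-decreasing and left-continuous. Conditioning on $X_n$
gives
\begin{equation}\label{eq:linear}
q_{un}=\int Q_u\,d\mu_n,\qquad u\in W(n-1).
\end{equation}

\begin{lemma}\label{lem:jumps}
Let $\mu_i\in\cM_i$ for $1\leq i\leq m$, and let $f=\sum_u c_uQ_u$ be a real
linear combination over the words on $[m]$, including $\emptyset$. If $f$
vanishes on a dense subset of $\R$, then every $c_u$ is zero.
\end{lemma}

\begin{proof}
We use induction on $k$, for combinations involving only words of length at most
$k$. If $k=0$, then $f$ is the constant $c_\emptyset$ and the claim is clear.

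Let $k\geq1$. By left-continuity, $f$ vanishes everywhere. For a word
$vi=v_1\cdots v_r i$ with last letter $i$, the jump of $Q_{vi}$ at $t$ is
\[
Q_{vi}(t+)-Q_{vi}(t)=\PP(X_{v_1}<\cdots<X_{v_r}<X_i=t)=\mu_i(\{t\})\,Q_v(t).
\]
Fix $i\in[m]$. At a point $t\in T_i$, the measure $\mu_i$ has an atom and the
others do not. Therefore
\[
0=f(t+)-f(t)=\mu_i(\{t\})\sum_v c_{vi}\,Q_v(t),
\]
where $v$ runs over the words on $[m]$ that omit $i$, including $\emptyset$. So
$\sum_v c_{vi}Q_v$ vanishes on the dense set $T_i$. It involves only words of
length at most $k-1$, and hence every $c_{vi}$ is zero. As $i$ was arbitrary,
$f$ is the constant $c_\emptyset$, which must be zero too.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $n\geq2$ and fix $\mu_i\in\cM_i$ for $1\leq i\leq n-1$. Then
\[
K:=\left\{\Bigl(\int Q_u\,d\nu\Bigr)_{u\in W(n-1)}:\nu\in\cM_n\right\}
\]
has non-empty interior in $\R^{W(n-1)}$.
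\end{lemma}

\begin{proof}
The set $K$ is convex, so it is enough to show that it lies in no affine
hyperplane. Suppose that $c_\emptyset+\sum_u c_uy_u=0$ for all $y\in K$. Then
$f=c_\emptyset+\sum_u c_uQ_u$ has integral zero against every measure in
$\cM_n$. Take $\nu\in\cM_n$ and $t\in T_n$. Both $\nu$ and
$\frac12(\nu+\delta_t)$ belong to $\cM_n$, so $f(t)=0$. Thus $f$ vanishes on
$T_n$, and all the coefficients are zero by Lemma \ref{lem:jumps}.
\end{proof}

\begin{theorem}\label{thm:independent}
Let $n\geq1$ and let $P$ be a non-zero real polynomial in variables indexed by
$L(n)$. Then there are $\mu_i\in\cM_i$, $1\leq i\leq n$, whose ranking law
satisfies $P\bigl((q_\ell)_{\ell\in L(n)}\bigr)\neq0$.
\end{theorem}

\begin{proof}
We use induction on $n$. Since $L(1)$ is empty, for $n=1$ the polynomial is a
non-zero constant.

For $n\geq2$, the set $L(n)$ is the disjoint union of $L(n-1)$ and
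$\{un:u\in W(n-1)\}$. Split the variables accordingly and write
\[
P(x,y)=\sum_\alpha P_\alpha(x)\,y^\alpha,
\]
where the $y^\alpha$ are distinct monomials. Some $P_\alpha$ is a non-zero
polynomial. By induction, we can choose $\mu_i\in\cM_i$ for $i\leq n-1$ so that
$P_\alpha(x^0)\neq0$, where $x^0=(q_\ell)_{\ell\in L(n-1)}$. Then
$P(x^0,\cdot)$ is a non-zero polynomial in $y$.

Now let $\mu_n$ range over $\cM_n$. The vector $x^0$ does not change, while by
\eqref{eq:linear} the vector $(q_{un})_{u\in W(n-1)}$ ranges over the set $K$ of
Lemma \ref{lem:convex}. A non-zero polynomial cannot vanish on a set with
non-empty interior, so some choice of $\mu_n$ makes $P$ non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimension}, lower bound]
By Theorem \ref{thm:independent}, no non-zero polynomial vanishes on all of
$\pi(\cA_n)$. Apply Proposition \ref{prop:criterion}(ii).
\end{proof}

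This completes the proof of Theorem \ref{thm:dimension}. The next remark is not
part of that proof. It shows that nothing is lost by working with infinitely
many atoms.

\begin{remark}\label{rem:support}
Every law in $\cA_n$ has a finitely supported realisation by
\cite[Theorem 5.4]{babson}, and the construction in \cite{turvey} realises a
full-dimensional subset of $\cA_n$ with at most $\lfloor e(n-1)!\rfloor$ atoms
per measure. In fact this number of atoms suffices for \emph{all} of $\cA_n$.

We use Richter's form of Carath\'eodory's theorem \cite{richter}: if $\nu$ is a
probability measure on a measurable space $B$ and $g:B\to\R^D$ is integrable,
then $\int g\,d\nu$ is a convex combination of at most $D+1$ values of $g$.
Given any $\mu_1,\ldots,\mu_n$ without common atoms, let $B$ be the set of
points that are atoms of none of $\mu_1,\ldots,\mu_{n-1}$, so that
$\mu_n(B)=1$. Take $\nu=\mu_n$ and $g=(Q_u)_{u\in W(n-1)}$. By
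\eqref{eq:linear}, we may replace $\mu_n$ by a measure supported on at most
\[
|W(n-1)|+1=\sum_{j=0}^{n-1}\frac{(n-1)!}{j!}=\lfloor e(n-1)!\rfloor
\qquad(n\geq2)
\]
points of $B$ without changing any $q_\ell$ with $\ell\in L(n)$. By Lemma
\ref{lem:generate}, the ranking law is unchanged. After relabelling, the same
step applies to each of the other measures in turn.

This also reproves that $\cA_n$ is semialgebraic. A bounded number of atoms can
be interleaved in only finitely many ways, and for each interleaving the ranking
law is a polynomial function of the masses. Hence $\cA_n$ is a finite union of
polynomial images of products of simplices.
\end{remark}

\section{Open Problems}

\begin{enumerate}
\item Turvey \cite{turvey} asks for the least $k(n)$ such that every achievable
law can be realised with at most $k(n)$ atoms per measure. Such measures have at
most $n(k(n)-1)$ free masses, so Theorem \ref{thm:dimension} and Remark
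\ref{rem:support} give
\[
1+\frac{d(n)}{n}\leq k(n)\leq\lfloor e(n-1)!\rfloor .
\]
The two sides differ by a factor of order $n$. Which is closer to the truth?

\item Lemma \ref{lem:generate} and Theorem \ref{thm:independent} together
determine all polynomial equations that hold on $\cA_n$. Is there a usable list
of inequalities that describes $\pi(\cA_n)\subset\R^{d(n)}$? Some necessary
conditions are given in \cite{joe}.
\end{enumerate}

\appendix

\section{Semialgebraic dimension}\label{app:dimension}

A subset of $\R^N$ is \textbf{semialgebraic} if membership in it is decided by
the signs of finitely many polynomials, which may be taken to be non-zero. Such
a set is a finite disjoint union of smooth semialgebraic manifolds, and its
\textbf{dimension} is the largest of their dimensions. In particular, a
semialgebraic subset of $\R^d$ has dimension at most $d$, with equality if it
has an interior point.

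We use one textbook result \cite[Proposition 2.2.7 and Theorem 2.8.8]{bcr}: the
image of a semialgebraic set $S$ under a polynomial map is semialgebraic and has
dimension at most $\dim S$, with equality if the map is injective on $S$.

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
In case (i), $\dim S=\dim\pi(S)\leq d$. In case (ii), choose finitely many
non-zero polynomials whose signs decide membership in $\pi(S)$. By hypothesis,
their product is non-zero at some $x\in\pi(S)$. All the signs are then constant
near $x$, so $x$ is an interior point of $\pi(S)$. Hence
$\dim S\geq\dim\pi(S)=d$.
\end{proof}

\end{document}
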